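\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\im}{im}
\newcommand{\dd}{\partial}
\newcommand{\kk}{k}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\ext}{{\textstyle\bigwedge}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{main-thm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\title{Koszul algebras of fixed deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
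Let $R = S/I$ be a Koszul algebra whose defining ideal needs $d$ more generators than its height. When $d = 1$, Mastroeni showed that all but at most three of the defining quadrics split off as a regular sequence. We prove that, for any $d \geq 1$ and over any field, fewer than $2d^{3/2} + 2d$ quadrics fail to split off, and we construct examples showing that the exponent $3/2$ is optimal. For reduced rings, the optimal bound is exactly $3d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $\kk$, and let $R = S/I$ for a graded ideal $I$ containing no linear forms. The ring $R$ is \emph{Koszul} if the minimal free resolution of $\kk$ over $R$ is linear, in which case $I$ is generated by quadrics. Writing $\mu(I)$ for the minimal number of generators, the \emph{deviation} of $I$ or of $R$ is $d = \mu(I) - \hgt I$. Thus complete intersections have deviation zero, and almost complete intersections have deviation one. Much of the work on the equations of Koszul algebras has been prompted by a question of Avramov, Conca, and Iyengar.

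\begin{question}[{\cite[6.5]{ACI}}] \label{q:betti}
Does every Koszul algebra defined by $g$ quadrics satisfy $\beta_i^S(R) \leq \binom{g}{i}$ for all $i$?
\end{question}

The answer is yes for $g \leq 3$ by Boocher, Hassanzadeh, and Iyengar \cite{BHI}, and for $g = 4$ by Mantero and Mastroeni \cite{MM1, MM2}. Mastroeni \cite{Ma} settled the case of deviation one by means of a structure theorem: the ideal of a Koszul almost complete intersection is obtained by adjoining a regular sequence of quadrics either to two quadrics with a common factor or to the three maximal minors of a $3 \times 2$ matrix of linear forms. Mastroeni, Schenck, and Stillman \cite{MSS} found the same pattern, with five Pfaffians, in a class of Gorenstein rings of deviation two; see also \cite{MMM} for Koszul licci ideals.

We extend Mastroeni's splitting result to all deviations. Let $C \subseteq I_2$ be the smallest subspace such that every linear syzygy of $I$ lies in $S_1 \otimes C$. We call $I^\circ = (C)$ the \emph{essential subideal} of $I$. For a Koszul algebra, it is the smallest quadratic ideal from which $I$ arises by adjoining a regular sequence of quadrics. Mastroeni's theorem gives $\mu(I^\circ) \leq 3$ when $d = 1$, and tensor products show that $\mu(I^\circ)$ can be as large as $3d$. It turns out that $3d$ is the correct bound for reduced rings, but that no linear bound holds in general. The following statement collects our results (\ref{splitting}, \ref{reduced}, \ref{general}, \ref{lower}).

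\begin{main-thm}
Let $R = S/I$ be a Koszul algebra of deviation $d \geq 1$ over any field. Then $S/I^\circ$ is a Koszul algebra of deviation $d$, the ring $R$ is its quotient by a regular sequence of quadrics, and:
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item $\mu(I^\circ) < 2d^{3/2} + 2d$.
\item $\mu(I^\circ) \leq 3d$ if $R$ is reduced or, more generally, has no nonzero nilpotent elements of degree one.
\end{enumerate}
For every field and every $d \geq 1$, there is a Cohen--Macaulay Koszul algebra of deviation $d$ with $\mu(I^\circ) > d^{3/2}/64$, and there is a reduced one with $\mu(I^\circ) = 3d$.
\end{main-thm}

For $d = 1$, part (a) gives back the bound $\mu(I^\circ) \leq 3$. For arbitrary $d$, it implies that only finitely many Betti tables occur up to regular sequences of quadrics, and it reduces Question \ref{q:betti} in deviation $d$ to rings with fewer than $2d^{3/2} + 2d$ equations. We do not answer that question in general.

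In \S\ref{s:models}, we recall the minimal model and the homotopy Lie algebra of a Koszul algebra and relate $I^\circ$ to central elements. In \S\ref{s:syzygies}, we use the vanishing of the Koszul homology of $I$ above degree $d$ to bound the ranks of two brackets. The upper bounds are proved in \S\ref{s:upper}, and the examples with superlinear growth are constructed in \S\ref{s:lower}.

\begin{notation}
Throughout, $R = S/I$ is a Koszul algebra with $I \subseteq S_+^2$, and we set $g = \mu(I)$ and $d = g - \hgt I$. The characteristic of $\kk$ is arbitrary. Duals and unadorned tensor products are taken over $\kk$. A \emph{linear syzygy} of $I$ is an element of the kernel of $S_1 \otimes I_2 \to S_3$. Extending the ground field preserves the Koszul property, the graded Betti numbers, $d$, and $\mu(I^\circ)$.
\end{notation}

\section{Koszul Algebras and Their Minimal Models} \label{s:models}

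We fix a minimal model $A \to R$ over $S$. This is a DG algebra resolution whose underlying algebra is freely generated by a vector space $V = \bigoplus_{i \geq 0} V_i$, where $V_i$ is finite-dimensional of homological degree $i$ and $V_0 = S_1$. It is a polynomial ring on the even part of $V$ tensored with an exterior algebra on the odd part. Since $R$ is Koszul, $V_i$ is concentrated in internal degree $i+1$; see \cite[7.2.4, 7.2.6]{Av98} and \cite[\S3]{BHI}.

Consequently, a monomial of homological degree $i$ and internal degree $j$ has exactly $j-i$ factors from $V$. In particular, the differential is purely quadratic: $\dd V \subseteq V \cdot V$. Its first steps are as follows.
\begin{itemize}
\item The differential identifies $V_1$ with $I_2$, and $K = S \otimes \ext V_1$ is the Koszul complex on the minimal generators of $I$.
\item The space $\dd V_2 \subseteq S_1 \otimes V_1$ consists of all linear syzygies. Since the homological degree two part of $A$ is $S \otimes (V_2 \oplus \ext^2 V_1)$, the linear syzygies and the Koszul syzygies generate all first syzygies of $I$, as in \cite[2.8]{Ma}.
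\item For $T \in V_3$, there are $\gamma_T \in \ext^2 V_1$, $\ell_s \in S_1$, and $Z_s \in V_2$ with
\begin{equation} \label{eq:V3}
\dd T = \gamma_T + \sum_s \ell_s Z_s .
\end{equation}
\end{itemize}

The \emph{homotopy Lie algebra} of $R$ is $L = \bigoplus_{i \geq 1} L^i$, where $L^i = V_{i-1}^*$. We regard $x \in L^1 = S_1^*$ as a point at which polynomials can be evaluated. For $a \in L^i$, let $\iota_a$ be the graded derivation of $A$ that agrees with $a$ on $V_{i-1}$ and kills the other $V_j$. The bracket and the square of an element of $L^1$ are dual to the differential:
\begin{equation} \label{eq:bracket}
\langle [a,b], T \rangle = \pm \iota_a \iota_b \dd T \quad (T \in V), \qquad
\langle x^2, T \rangle = \pm (\dd T)(x) \quad (T \in V_1).
\end{equation}
The signs depend only on the degrees and will play no role. These operations are part of a graded Lie algebra structure in every characteristic; see \cite[\S4]{Av84} and \cite[\S10]{Av98}. We need two of the axioms, both of which express that $\dd^2 = 0$. For $y \in L^2$, $x \in L^1$, and $a, b \in L$,
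\begin{equation} \label{eq:jacobi}
[y,[a,b]] = [[y,a],b] + [a,[y,b]], \qquad [y,x^2] = [[y,x],x].
\end{equation}
A subspace $\fa \subseteq L^2$ is \emph{abelian} if $[\fa,\fa] = 0$. In that case, the operators $[y,-]$ with $y \in \fa$ commute by \eqref{eq:jacobi}. The formation of $A$ and $L$ commutes with extension of $\kk$.

For $\sigma \in S_1 \otimes V_1$ and $x \in L^1$, let $\sigma(x) \in V_1$ be obtained by evaluating the linear coefficients at $x$. Then \eqref{eq:bracket} gives
\begin{equation} \label{eq:syz}
\langle [y,x], Z \rangle = \pm \langle y, (\dd Z)(x) \rangle \qquad (y \in L^2,\ Z \in V_2).
\end{equation}
Under the identification $V_1 = I_2$, the elements $(\dd Z)(x)$ span the space $C$ of quadrics in $I^\circ$. Hence
\begin{equation} \label{eq:center}
\mu(I^\circ) = \dim L^2/\fz, \qquad \text{where } \fz = \{ y \in L^2 \mid [y,L^1] = 0 \}.
\end{equation}

It is known that central elements of degree two come from regular sequences when $R$ is Koszul; see \cite{Lo} and the introduction of \cite{BGP}. We give the precise form that we need, following the argument in the proof of \cite[3.1]{Ma}.

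\begin{prop} \label{splitting}
Let $q_1, \dots, q_g$ be a basis of $I_2$ such that $I^\circ = (q_1, \dots, q_h)$. Then $q_{h+1}, \dots, q_g$ is a regular sequence on $S/I^\circ$, and $S/I^\circ$ is Koszul of deviation $d$. If $J$ is any ideal generated by quadrics such that $I/J$ is generated by a regular sequence of quadrics on $S/J$, then $I^\circ \subseteq J$.
\end{prop}

\begin{proof}
Suppose that $m > h$ and that $S/(q_1, \dots, q_m)$ is Koszul, as is the case for $m = g$. The syzygies on $q_1, \dots, q_m$ are generated by Koszul syzygies and linear syzygies, and the latter have last coordinate zero. Therefore $q_m$ is a nonzerodivisor on $S/(q_1, \dots, q_{m-1})$. A standard graded algebra is Koszul if its quotient by a regular quadric is Koszul \cite[\S3.1]{CDR}. Descending induction on $m$ now shows that $S/I^\circ$ is Koszul and that the sequence is regular. Each step lowers both the height and the number of generators by one, so the deviation does not change.

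If a quadric $q$ is regular modulo a quadratic ideal $J'$, then its coefficient in any linear syzygy of $J' + (q)$ lies in $J'_1 = 0$. Applying this repeatedly shows that every linear syzygy of $I$ lies in $S_1 \otimes J_2$.
\end{proof}

The next lemma is a version of the familiar fact that finite global dimension excludes odd elements of square zero from a graded Lie algebra; compare \cite{AL}. Its formulation is chosen so that it remains true in characteristic two, where $[w,w]$ always vanishes.

\begin{lemma} \label{form}
For each nonzero $w \in L^3$, there is a bilinear form $B$ on $L$ such that $B(w,w) = 1$ and
\begin{equation} \label{eq:form}
B(y,[y',x^2]) = B([y,[y',x]],x) + B([y',x],[y,x])
\end{equation}
for all $x \in L^1$ and $y, y' \in L^2$.
\end{lemma}

\begin{proof}
Since $[y',x^2] = [[y',x],x]$, it suffices to find $B$ with $B(w,w) = 1$ and
\begin{equation} \label{eq:cocycle}
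B(y,[v,x]) = B([y,v],x) + B(v,[y,x]) \qquad (v \in L^3).
\end{equation}

Assume first that the characteristic is not two. We claim that $[w,w] \neq 0$. Suppose otherwise, and define an algebra map $\psi \colon A \to \kk[\tau]$ by $\psi(Z) = \langle w, Z \rangle \tau$ for $Z \in V_2$ and $\psi(V_i) = 0$ for $i \neq 2$. As $\dd$ is quadratic, $\psi\dd$ kills $V_i$ for $i \neq 5$. For $T \in V_5$, we have $\psi(\dd T) = \pm \frac{1}{2} \langle [w,w], T \rangle \tau^2 = 0$. Thus $\psi \dd = 0$, and $\psi$ induces an algebra map
\[ \tor^S(\kk,R) = H(\kk \otimes_S A) \longrightarrow \kk[\tau]. \]
This map is surjective because the elements of $V_2$ are cycles in $\kk \otimes_S A$. Since its source is finite-dimensional, we have a contradiction, and the claim follows. Choose a linear functional $\lambda$ on $L$ with $\lambda([w,w]) = 1$. Then $B(a,b) = \lambda([a,b])$ satisfies \eqref{eq:cocycle} by \eqref{eq:jacobi}.

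Now assume that the characteristic is two, and choose $Z \in V_2$ with $\langle w, Z \rangle = 1$. As $\dd Z$ is odd, its square is zero, so $Z \dd Z$ is a cycle of homological degree $3$ and internal degree $6$. It is therefore the boundary of an element of homological degree $4$ and internal degree $6$. Such an element has the form $\sum_i U_iU_i'$ with $U_i, U_i' \in V$, and so
\begin{equation} \label{eq:char2}
Z \dd Z + \sum_i (U_i' \dd U_i + U_i \dd U_i') = 0.
\end{equation}
Let $B$ be the symmetric form on $L$ given by $Z \otimes Z + \sum_i (U_i \otimes U_i' + U_i' \otimes U_i)$. Then $B(w,w) = 1$. For $U, U' \in V$, the Leibniz rule and \eqref{eq:bracket} give
\[
\iota_y\iota_v\iota_x(U' \dd U) = \langle [y,v], U \rangle \langle x, U' \rangle + \langle [v,x], U \rangle \langle y, U' \rangle + \langle [y,x], U \rangle \langle v, U' \rangle .
\]
Hence, applying $\iota_y\iota_v\iota_x$ to \eqref{eq:char2} yields \eqref{eq:cocycle}.
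\end{proof}

We will also use a standard fact about spaces of matrices, which goes back to Flanders \cite{Fl}.

\begin{lemma} \label{maxrank}
Suppose that $\kk$ is infinite. Let $\mathcal{M}$ be a linear space of maps between two finite-dimensional vector spaces, and let $f \in \mathcal{M}$ have maximal rank. Then $f'(\ker f) \subseteq \im f$ for all $f' \in \mathcal{M}$.
\end{lemma}

\begin{proof}
Let $f(v_1), \dots, f(v_r)$ be a basis of $\im f$, and suppose that $f(v) = 0$ and $f'(v) \notin \im f$. For all but finitely many $t \in \kk$, the vectors $(f+tf')(v_i)$ together with $f'(v)$ are independent. For $t \neq 0$, they all lie in the image of $f+tf'$, contrary to the maximality of $r$.
\end{proof}

\section{Linear Syzygies and the Deviation} \label{s:syzygies}

The deviation enters our arguments through the depth sensitivity of the Koszul complex \cite[1.6.17]{BH}:
\begin{equation} \label{eq:depth}
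H_i(K) = 0 \quad \text{for } i > d.
\end{equation}
We apply this twice, each time to products of $d+1$ factors. In this section, $E$ denotes the Koszul complex on the variables of $S$.

\begin{prop} \label{abelian}
For every $T \in V_3$, the alternating form $(y,y') \mapsto \langle [y,y'], T \rangle$ on $L^2$ has rank at most $2d$. If $\kk$ is infinite, then $L^2$ has an abelian subspace of codimension at most $2d$.
\end{prop}

\begin{proof}
Up to sign, the form is the element $\gamma_T$ of \eqref{eq:V3}. If its rank is $2r$, we can write $\gamma_T = T_1T_2 + \cdots + T_{2r-1}T_{2r}$ with independent $T_i \in V_1$. Set $\sigma_s = \dd Z_s \in K_1$, and choose $e_s \in E_1$ with $\dd e_s = \ell_s$. The element
\[ z = T_1T_2 + \cdots + T_{2r-1}T_{2r} + \sum_s e_s\sigma_s \]
of the exterior algebra $E \otimes_S K$ is a cycle, because $\dd z = \dd\gamma_T + \sum_s \ell_s\sigma_s = \dd^2 T = 0$. Denote the displayed summands by $z_1, \dots, z_N$, and let $z^{(m)}$ be their $m$-th elementary symmetric function. Each $z_i$ is a product of two elements of homological degree one, so $z_i \dd z_i = 0$. It follows that $\dd z^{(m)} = z^{(m-1)} \dd z = 0$.

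Let $K' \subseteq K$ be the subcomplex consisting of the cycles in $K_{d+1}$ and of all $K_i$ with $i > d+1$. It is exact by \eqref{eq:depth}. Since $E$ is a finite free complex, $E \otimes_S K'$ is an exact subcomplex of $E \otimes_S K$. Every term of $z^{(d+1)}$ is an element of $E$ times a product of $d+1$ elements of $K$, each of which either lies in $K_2$ or is a cycle in $K_1$. Such a product lies in $K'$. Therefore $z^{(d+1)}$ is a boundary, and in particular its coefficients lie in $S_+$.

Modulo $S_+$, the $\sigma_s$ vanish and $z^{(d+1)}$ becomes the $(d+1)$-st elementary symmetric function of $T_1T_2, \dots, T_{2r-1}T_{2r}$. This is zero only if $r \leq d$, which proves the first assertion.

For the second, we use the argument of Duflo and Vergne for generic stabilizers \cite{DV}. View the $\gamma_T$ as a linear space of maps $L^2 \to (L^2)^*$. Choose $\gamma_T$ of maximal rank, and let $\fa$ be its kernel. As $\gamma_T$ is alternating, its image is the annihilator of $\fa$. By Lemma \ref{maxrank}, every $\gamma_{T'}$ vanishes on $\fa \times \fa$, so $[\fa,\fa] = 0$.
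\end{proof}

Given an abelian subspace $\fa \subseteq L^2$, let
\[ \varphi \colon A \longrightarrow \ext \fa^* \]
be the algebra map that restricts $V_1 = (L^2)^*$ to $\fa$ and kills $V_i$ for $i \neq 1$. Since $\dd$ is quadratic, $\varphi\dd$ kills $V_i$ for $i \neq 3$, and for $T \in V_3$ we have $\varphi(\dd T) = \gamma_T|_{\fa} = 0$. Hence $\varphi\dd = 0$. The resulting map from $\tor^S(\kk,R)$ to $\ext\fa^*$ can also be read off from the presentation of the diagonal subalgebra in \cite[\S3]{BHI}.

\begin{prop} \label{rank}
If $\fa \subseteq L^2$ is abelian, then $\dim [\fa,x] \leq d$ for every $x \in L^1$.
\end{prop}

\begin{proof}
Suppose not. By \eqref{eq:syz}, there are linear syzygies $\sigma_0, \dots, \sigma_d$ such that the elements $\varphi(\sigma_s(x))$ of $\fa^*$ are independent. Let $T_1, \dots, T_g$ be a basis of $V_1$, set $q_j = \dd T_j$, and write $\sigma_s = \sum_j \ell_{sj}T_j$. The cycle $\sigma_0 \cdots \sigma_d \in K_{d+1}$ is a boundary by \eqref{eq:depth}, so its coefficients lie in $I$. These coefficients are the $(d+1)$-minors of the matrix $(\ell_{sj})$.

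Let $D_x$ denote differentiation in the direction $x$. Choose $\eta_j \in E_1$ with $\dd\eta_j = D_xq_j$, and set
\[ \zeta_s = \sigma_s(x) + \sum_j \ell_{sj}\eta_j \in E \otimes_S A. \]
Each $\zeta_s$ is a cycle, since
\[ \dd\zeta_s = \sum_j \ell_{sj}(x)q_j + \sum_j \ell_{sj}D_xq_j = D_x\Big(\sum_j \ell_{sj}q_j\Big) = 0. \]
The quasi-isomorphism $E \otimes_S A \to E \otimes_S R$ sends $\zeta_s$ to $\sum_j \ell_{sj}\eta_j$. It therefore sends $\zeta = \zeta_0 \cdots \zeta_d$ to a combination of products of the $\eta_j$ whose coefficients are the above minors. These vanish in $R$, so $\zeta$ is a boundary.

On the other hand, the map $E \otimes_S A \to \kk \otimes_S A \to \ext\fa^*$ induced by $\varphi$ kills boundaries and sends $\zeta$ to the nonzero product $\varphi(\sigma_0(x)) \cdots \varphi(\sigma_d(x))$. This is a contradiction.
\end{proof}

\section{Koszul Algebras of Fixed Deviation} \label{s:upper}

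In the proofs of this section, we may replace $\kk$ by $\kk(t)$. Since $R \otimes \kk(t)$ is a localization of $R[t]$, its nilradical is extended from $R$, so this also preserves the absence of nilpotents of degree one. We therefore assume that $\kk$ is infinite, and we fix an abelian subspace $\fa \subseteq L^2$ of codimension at most $2d$. For $x_1, \dots, x_m \in L^1$, set
\[ \fa(x_1, \dots, x_m) = \{ y \in \fa \mid [y,x_1] = \cdots = [y,x_m] = 0 \}. \]
Proposition \ref{rank} gives
\begin{equation} \label{eq:codim}
\dim L^2/\fa(x_1, \dots, x_m) \leq (m+2)d.
\end{equation}
Call $(x_1, \dots, x_m)$ \emph{general} if $\fa(x_1, \dots, x_m)$ has the least possible dimension among all $m$-tuples. By \eqref{eq:center}, our task is to find a small $m$ for which this space is contained in $\fz$.

\begin{lemma} \label{dual}
Let $(x_1, \dots, x_m)$ be general with $m \geq 1$. Let $y_0 \in \fa(x_1, \dots, x_m)$ and $x_0 \in L^1$, and set $w = [y_0,x_0]$. Then there are $y_1, \dots, y_m \in \fa$ such that $[y_i,x_j] = \delta_{ij}w$ for $1 \leq i, j \leq m$. Moreover, $[y_0,w] = 0$.
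\end{lemma}

\begin{proof}
Each $u \in (L^1)^m$ defines a map $f_u \colon \fa \to (L^3)^m$ by $f_u(y) = ([y,u_1], \dots, [y,u_m])$. These maps form a linear space in which $f = f_{(x_1, \dots, x_m)}$ has maximal rank, and $y_0 \in \ker f$. Let $u$ have $x_0$ in position $i$ and zeros elsewhere. By Lemma \ref{maxrank}, we have $f_u(y_0) = f(y_i)$ for some $y_i \in \fa$, which is the first assertion. Since $\fa$ is abelian,
\[ [y_0,w] = [y_0,[y_1,x_1]] = [y_1,[y_0,x_1]] = 0. \qedhere \]
\end{proof}

\begin{thm} \label{reduced}
If $R$ has no nonzero nilpotent elements of degree one, then $\mu(I^\circ) \leq 3d$. For every field and every $d \geq 1$, equality holds for some reduced Koszul algebra of deviation $d$.
\end{thm}

\begin{proof}
Let $x_1$ be general and let $y \in \fa(x_1)$. By \eqref{eq:center} and \eqref{eq:codim}, it suffices to show that $y \in \fz$. Lemma \ref{dual} shows that $[y,[y,x]] = 0$ for all $x \in L^1$. By linearity, this also holds for $x \in L^1 \otimes \overline{\kk}$.

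Let $x$ be a zero of $I$ over $\overline{\kk}$, so that $x^2 = 0$. If $w = [y,x]$ were nonzero, then Lemma \ref{form}, applied to $R \otimes \overline{\kk}$ with $y' = y$, would give
\[ 0 = B(y,[y,x^2]) = B(w,w) = 1. \]
Thus, for each $Z \in V_2$, the linear form $x \mapsto \langle [y,x], Z \rangle$ in $S_1$ vanishes at all zeros of $I$ over $\overline{\kk}$. It is nilpotent in $R$ by the Nullstellensatz, and hence it is zero. This proves that $y \in \fz$.

For the last assertion, take the sum of $d$ copies of $(ab, ac, bc)$ in disjoint sets of variables. This is a squarefree quadratic monomial ideal of height $2d$ with $3d$ generators, so it defines a reduced Koszul algebra of deviation $d$. The relations $c(ab) = b(ac) = a(bc)$ show that it equals its essential subideal.
\end{proof}

Without a hypothesis on nilpotents, one general element is not enough. However, if $m$ general elements are not enough, then \eqref{eq:form} produces $\binom{m+2}{2}$ independent linear conditions satisfied by $\fa$.

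\begin{prop} \label{quadrics}
Let $(x_1, \dots, x_m)$ be general with $m \geq 1$. If $\fa(x_1, \dots, x_m) \not\subseteq \fz$, then $\binom{m+2}{2} \leq 2d$.
\end{prop}

\begin{proof}
Choose $y_0 \in \fa(x_1, \dots, x_m)$ and $x_0 \in L^1$ with $w = [y_0,x_0] \neq 0$, and take $y_1, \dots, y_m$ as in Lemma \ref{dual}. Proposition \ref{rank} shows that $d \geq 1$. The assertion is clear if $m = 1$ and $d \geq 2$, so we may assume that $m \geq 2$ or $d = 1$.

We claim that $[y_j,w] = 0$ for $0 \leq j \leq m$. For $j = 0$, this is part of Lemma \ref{dual}, so let $j \geq 1$. If $m \geq 2$, choose $i \neq j$ with $1 \leq i \leq m$. Then
\[ [y_j,w] = [y_j,[y_i,x_i]] = [y_i,[y_j,x_i]] = 0. \]
If $d = 1$, then $[\fa,x_0] = \kk w$ by Proposition \ref{rank}. In that case, $[y_j,w] = [y_0,[y_j,x_0]]$ is a multiple of $[y_0,w] = 0$. This proves the claim.

Set $w_j = [y_j,x_0]$ for $j \geq 1$, and note that $[y_0,w_j] = [y_j,w] = 0$. For $x = \xi_0x_0 + \cdots + \xi_mx_m$, we have
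\[ [y_0,x] = \xi_0w, \qquad [y_j,x] = \xi_jw + \xi_0w_j \quad (j \geq 1). \]
Let $B$ be the form of Lemma \ref{form} for $w$. For $0 \leq i \leq j \leq m$, define a linear functional $\lambda_{ij}$ on $L^2$ by $\lambda_{ij}(y) = B(y_i,[y_j,y])$. By \eqref{eq:form}, the quadratic forms $\lambda_{ij}(x^2)$ in $\xi_0, \dots, \xi_m$ satisfy
\begin{align*}
\lambda_{00}(x^2) &= \xi_0^2, \\
\lambda_{0j}(x^2) &= \xi_0\xi_j + B(w_j,w)\xi_0^2 && (1 \leq j \leq m), \\
\lambda_{ij}(x^2) &\equiv \xi_i\xi_j \pmod{\xi_0} && (1 \leq i \leq j \leq m).
\end{align*}
These forms are linearly independent, and hence so are the $\binom{m+2}{2}$ functionals $\lambda_{ij}$. All of the $\lambda_{ij}$ vanish on $\fa$ because $\fa$ is abelian. Therefore $\binom{m+2}{2} \leq \dim L^2/\fa \leq 2d$.
\end{proof}

\begin{thm} \label{general}
Suppose that $d \geq 1$, and let $\nu$ be the largest integer with $\nu(\nu+1) \leq 4d$. Then
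\[ \mu(I^\circ) \leq (\nu+2)d < 2d^{3/2} + 2d. \]
\end{thm}

\begin{proof}
We have $1 \leq \nu < 2\sqrt{d}$ and $\binom{\nu+2}{2} > 2d$. By Proposition \ref{quadrics}, a general $\nu$-tuple satisfies $\fa(x_1, \dots, x_\nu) \subseteq \fz$. The result follows from \eqref{eq:center} and \eqref{eq:codim}.
\end{proof}

In deviation one, there are two families of Betti tables \cite[3.1, 3.3]{Ma}. The following corollary gives the corresponding finiteness in every deviation. It uses the theorem of Ananyan and Hochster \cite{AH} that the projective dimension of an ideal generated by $N$ quadrics is bounded in terms of $N$ alone.

\begin{cor} \label{betti}
Fix $d \geq 1$.
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item There is a finite set $\mathcal{P}_d \subseteq \mathbb{Z}[s,t]$, independent of the field, such that every Koszul algebra of deviation $d$ satisfies
\[ \sum_{i,j} \beta_{i,j}^S(R)s^it^j = P(s,t)(1+st^2)^e \]
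for some $P \in \mathcal{P}_d$ and $e \geq 0$.
\item If Question \ref{q:betti} has an affirmative answer for Koszul algebras of deviation $d$ with fewer than $2d^{3/2}+2d$ defining quadrics, then it has one for all Koszul algebras of deviation $d$.
\end{enumerate}
\end{cor}

\begin{proof}
By Proposition \ref{splitting}, the minimal resolution of $R$ is the tensor product of that of $S/I^\circ$ with a Koszul complex on $e = g - \mu(I^\circ)$ quadrics. This gives the formula in (a), with $P$ the Betti polynomial of $S/I^\circ$. It also gives (b), by Theorem \ref{general}.

It remains to see that only finitely many $P$ occur. By Theorem \ref{general} and \cite{AH}, the projective dimension $p$ of $S/I^\circ$ is bounded in terms of $d$. After factoring out a maximal regular sequence of linear forms, we may compute its Betti numbers from the Koszul complex on $p$ variables. This bounds each $\beta_{i,j}$ in terms of $p$, $i$, and $j$. Finally, $\beta_{i,j} = 0$ if $i > p$, and also if $j > 2i$, as the degrees in the minimal model show.
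\end{proof}

\section{Koszul Algebras with Large Essential Subideals} \label{s:lower}

We now show that the exponent in Theorem \ref{general} cannot be lowered. The idea is to deform an Artinian monomial algebra having about $16n^2$ equations over a complete intersection having $n^3$ equations, in such a way that every equation of the base is needed to lift the linear syzygies. The field is again arbitrary.

\begin{example} \label{example}
Fix $n \geq 1$. Let the indices $i, j, l$ range over $\{1, \dots, n\}$, and let $m$ range over $\{2, \dots, 2n\}$. Consider the polynomial ring in the $6n-1$ \emph{main variables} $a_i, b_j, u_j, v_l, z_m$ and the \emph{parameters} $p_{ijm}, r_{jlm}$, all of degree one. Let $M$ be the set of all quadratic monomials in the main variables other than
\[ u_jv_l, \qquad b_jz_m, \qquad b_jv_l, \qquad b_ju_{j'} \quad (j \neq j'). \]
We define $J(n)$ to be the ideal generated by $M$ and the quadrics
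\[
F_{jl} = u_jv_l - \sum_m r_{jlm}z_m, \qquad
G_{jm} = b_jz_m - \sum_i p_{ijm}a_i, \qquad
H_{ijl} = \sum_m p_{ijm}r_{jlm}.
\]
Expanding the right-hand side verifies the identity
\begin{equation} \label{eq:key}
b_j \sum_m r_{jlm}z_m = \sum_m r_{jlm}G_{jm} + \sum_i a_iH_{ijl}.
\end{equation}
\end{example}

\begin{prop} \label{groebner}
The given generators of $J(n)$ form a Gr\"obner basis for a suitable monomial order. The ideal $J(n)$ defines a Cohen--Macaulay Koszul algebra of deviation $(4n-1)^2$, and the $n^3$ quadrics $H_{ijl}$ form a regular sequence contained in $J(n)^\circ$.
\end{prop}

\begin{proof}
Give $p_{ijm}$ the weight $-(m-2i)^2$, give $r_{jlm}$ the weight $-(m-2l)^2$, and give the main variables weight zero. Order monomials first by total degree, then by degree in the main variables, then by weight, and finally lexicographically. The leading monomials of $F_{jl}$ and $G_{jm}$ are $u_jv_l$ and $b_jz_m$. Since
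\[ (m-2i)^2 + (m-2l)^2 = 2(m-i-l)^2 + 2(i-l)^2, \]
the leading monomial of $H_{ijl}$ is $p_{i,j,i+l}\,r_{j,l,i+l}$. Either factor determines $(i,j,l)$, so this monomial is coprime to the leading monomial of every other generator. In particular, the $H_{ijl}$ form a regular sequence.

To apply Buchberger's criterion, we need only consider two generators among $M$, the $F_{jl}$, and the $G_{jm}$ whose leading monomials have a cubic least common multiple $\omega$. Let $f$ be either one of them. Write $\omega = t\operatorname{in}(f)$, where $t$ is a main variable, and set $f_0 = \operatorname{in}(f) - f$. The S-polynomial is the difference of the two resulting products $tf_0$. By \cite[Ch.~2, \S9]{CLO}, it suffices to write $tf_0$ as a sum of multiples of generators, each with leading monomial less than $\omega$. There are three cases.
\begin{itemize}
\item If $f \in M$, then $f_0 = 0$.
\item If $f = G_{jm}$, then $tf_0 = \sum_i p_{ijm}(ta_i)$, and each $ta_i$ lies in $M$.
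\item If $f = F_{jl}$, then $tf_0 = \sum_m r_{jlm}(tz_m)$, and each $tz_m$ lies in $M$ unless $t = b_{j'}$ for some $j'$. In that event, $\omega = b_{j'}u_jv_l$ is divisible by a second leading monomial only if $j' = j$, and we use \eqref{eq:key}.
\end{itemize}
All monomials in these expressions are cubics of degree at most two in the main variables, so they are less than $\omega$. Hence the generators form a quadratic Gr\"obner basis, and the quotient is Koszul.

The initial ideal is the sum of an ideal in the main variables containing all of their squares and a complete intersection of $n^3$ monomials in the parameters. It is therefore Cohen--Macaulay of height $n^3 + 6n - 1$, and so is $J(n)$. The only quadratic monomials in the main variables that are not leading monomials are the $b_jv_l$ and the $b_ju_{j'}$ with $j \neq j'$. Thus
\[ \mu(J(n)) = n^3 + \binom{6n}{2} - n^2 - n(n-1) = n^3 + 16n^2 - 2n, \]
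and the deviation is $16n^2 - 8n + 1 = (4n-1)^2$.

Finally, $b_ju_j \in M$, and \eqref{eq:key} gives the linear syzygy
\[ b_jF_{jl} - v_l(b_ju_j) + \sum_m r_{jlm}G_{jm} + \sum_i a_iH_{ijl} = 0. \]
Its coefficients are distinct variables, so every quadric appearing in it lies in $J(n)^\circ$.
\end{proof}

\begin{thm} \label{lower}
For every field and every $d \geq 1$, there is a Cohen--Macaulay Koszul algebra $S/I$ of deviation $d$ such that $I$ has a quadratic Gr\"obner basis and $\mu(I^\circ) > d^{3/2}/64$.
\end{thm}

\begin{proof}
Let $n = \lfloor \sqrt{d}/4 \rfloor$, and set $J(0) = 0$. The deviation of $J(n)$ is at most $d$. Add to $J(n)$ copies of $(ab,ac,bc)$, each in new variables, until the deviation equals $d$. The resulting ideal $I$ is Cohen--Macaulay and has a quadratic Gr\"obner basis, and $I^\circ$ contains $J(n)^\circ$. By Propositions \ref{splitting} and \ref{groebner},
\[ \mu(I^\circ) = \hgt I^\circ + d \geq n^3 + d \geq (n+1)^3 > d^{3/2}/64, \]
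where we have used that $d \geq \max\{1, 16n^2\} \geq 3n^2 + 3n + 1$.
\end{proof}

\section{Future Directions}

Let $f(d)$ be the largest value of $\mu(I^\circ)$ among Koszul algebras of deviation $d$. We have shown that
\[ \tfrac{1}{64}d^{3/2} < f(d) < 2d^{3/2} + 2d, \]
and we do not claim that either constant is optimal. It would be interesting to know whether $f(d)/d^{3/2}$ converges and to find the least $d$ with $f(d) > 3d$. The ideals $J(n)$ exceed the bound $3d$ for all $n \geq 32$.

For reduced rings, one may ask for a description of the case of equality in Theorem \ref{reduced}. Over an algebraically closed field, must an essential subideal with $3d$ generators be a sum of $d$ ideals of maximal minors of $3 \times 2$ matrices of linear forms? This holds for $d = 1$ by \cite{Ma}.

Finally, Corollary \ref{betti} leaves Question \ref{q:betti} open for the essential subideals themselves. The rings of \S\ref{s:lower} are not counterexamples, since they have quadratic Gr\"obner bases.

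\end{document}
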